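\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollaryD}{Corollary D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\dlim}[1]{\mathrm{lim}^{#1}\,}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\res}{\restriction}

\begin{document}

\title[The higher limits of all wide systems]{The higher limits of all wide systems: vanishing and nonvanishing}
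\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A_\lambda$ be the sum, in the pro-category of abelian groups, of $\lambda$ copies of the tower $\cdots\to\Z^2\to\Z$. Bergfalk and Casarosa derived $\dlim{n+1}\A_{\aleph_n}\neq0$ from the generalized continuum hypothesis and a sequence of diamonds. We derive it from $2^{\aleph_n}=\aleph_{n+1}$ alone. We then show that no such nonvanishing, in any degree or width, is provable outright: after adding a strongly compact number of Cohen reals, $\dlim{n}\A_\lambda=0$ for all $n>0$ and all $\lambda$. In that model strong homology is additive on all locally compact metric spaces. Large cardinals are necessary for this: if no inner model has a measurable cardinal, then $\dlim{n}\A_\lambda\neq0$ for all $n\geq3$ and all sufficiently large $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

For a cardinal $\lambda$ and a function $f:\lambda\to\omega$, put
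\[I(f)=\{(\xi,m)\in\lambda\times\omega\mid m\leq f(\xi)\}.\]
Given an abelian group $B$, the groups $\bigoplus_{I(f)}B$ and the projections between them form an inverse system $\A_\lambda[B]$ over $({}^\lambda\omega,\leq)$. We write $\A_\lambda$ for $\A_\lambda[\Z]$. In $\mathsf{Pro(Ab)}$ this is a sum of $\lambda$ towers whose higher limits are zero, so the groups $\dlim{n}\A_\lambda$ test whether derived limits commute with sums. If $\lambda\leq\lambda'$ then $\A_\lambda$ is a summand of $\A_{\lambda'}$, so nonvanishing persists as $\lambda$ grows.

Marde\v{s}i\'c and Prasolov \cite{MP88} met $\A_{\aleph_0}$ in their study of strong homology, and proved that $\dlim{1}\A_{\aleph_0}\neq0$ under the continuum hypothesis. The same group vanishes under the proper forcing axiom \cite{DSV89}, and all the higher limits of $\A_{\aleph_0}$ can vanish at once \cite{BLH21,BHLH23}. For nonvanishing in higher degrees, see \cite{Be17,VV24,CLH26,BanNon25,BM26,Cas26}.\footnote{The preprint \cite{B+26} relates derived limits to Kurepa families and Chang's Conjecture. We have not had access to its text, and so make no comparison with it.}

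Three results on uncountable widths form the background to this paper. Bergfalk \cite{Be17} showed that $\dlim{1}\A_{\aleph_0}=0$ implies $\dlim{1}\A_\lambda=0$ for every $\lambda$. Bannister \cite[Theorem 1.2]{Ban23} showed that, for $\lambda$ fixed in advance, adding $\beth_\omega(\lambda)$ Cohen reals makes all higher limits of $\A_\lambda$ vanish; this reaches only widths below the continuum. Finally, Bergfalk and Casarosa proved the following.

\begin{theorem*}[{\cite[Theorem B]{BC25}}]
If $\mathsf{GCH}$ holds, together with $\Diamond(S^{\omega_{i+1}}_{\omega_i})$ for $0<i<\omega$, then $\dlim{n+1}\A_\lambda\neq0$ exactly when $\lambda\geq\aleph_n$.
\end{theorem*}

Our first theorem removes the diamonds and, in each degree, all but one instance of $\mathsf{GCH}$.

\begin{theoremA}
Let $n<\omega$. If $2^{\aleph_n}=\aleph_{n+1}$, then $\dlim{n+1}\A_\lambda\neq0$ for every $\lambda\geq\aleph_n$. In particular, $\mathsf{GCH}$ alone implies that $\dlim{n+1}\A_\lambda\neq0$ exactly when $\lambda\geq\aleph_n$.
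\end{theoremA}

One would like to drop the remaining hypothesis too, if need be at the cost of a larger width or degree. Whether this can be done is the problem which \cite{BC25} singles out as central; versions of it appear in \cite{Be17,BHLH23,Ban23}.

\begin{question*}[{\cite[Question 8.1]{BC25}}]
Can the groups $\dlim{n}\A_\lambda$ vanish simultaneously for all $n>0$ and all cardinals $\lambda$?
\end{question*}

Relative to a strongly compact cardinal, they can.

\begin{theoremB}
Let $\kappa$ be strongly compact and let $\chi\geq\kappa$. After adding $\chi$ Cohen reals, $\dlim{n}\A_\lambda[B]=0$ for every $n>0$, every cardinal $\lambda$ and every abelian group $B$. Moreover, in that extension the natural map
\[\bigoplus_{\xi<\lambda}\dlim{n}\mathbf T^\xi\longrightarrow\dlim{n}\bigoplus_{\xi<\lambda}\mathbf T^\xi\]
is an isomorphism for every $n\geq0$ and every family of towers $\mathbf T^\xi$ of abelian groups.
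\end{theoremB}

By \cite[Theorem 1.3]{Ban23}, the second conclusion implies that strong homology is additive, and has compact supports, on the class of all locally compact metric spaces. That additivity is in fact equivalent to the vanishing of all the groups $\dlim{n}\A_\lambda$ with $n>0$ \cite{BanAk25}.

In countable width, the large cardinal of \cite{BLH21} turned out to be dispensable \cite{BHLH23}. Here some large cardinal is needed, because of a second source of nonvanishing which does not depend on the size of the continuum.

\begin{theoremC}
Let $k\geq1$, and let $2^{\aleph_0}<\mu_1<\dots<\mu_k=\lambda$ be cardinals such that $\square_{\mu_i}$ holds for each $i$. If $\lambda$ is a strong limit of countable cofinality and $2^\lambda=\lambda^+$, then $\dlim{k+2}\A_\lambda\neq0$.
\end{theoremC}

\begin{corollaryD}\leavevmode
\begin{enumerate}
\item If there is no inner model with a measurable cardinal, then $\dlim{n}\A_\lambda\neq0$ whenever $n\geq3$ and $\lambda\geq\beth_{\omega\cdot(n-2)}$.
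\item It is consistent relative to $\mathsf{ZFC}$ that $\dlim{n}\A_{\aleph_0}=0$ for all $n>0$ while $\dlim{3}\A_{\beth_\omega}\neq0$.
\item For every $n\geq3$ and every infinite cardinal $\nu$, the model of Theorem B has a forcing extension with the same $V_{\nu+\omega}$ in which all higher limits of $\A_\nu$ vanish but $\dlim{n}\A_\lambda\neq0$ for some $\lambda$.
\end{enumerate}
\end{corollaryD}

Item (2) answers \cite[Question 8.2]{BC25} negatively. Question 8.3 of that paper asks whether, in each degree, vanishing at some accessible width implies vanishing at all widths. Item (3), with $\nu$ an inaccessible above the strongly compact cardinal, shows that this can fail in each degree $n\geq3$.

Section \ref{sec:prelim} fixes notation and collects three elementary lemmas. Theorem A is proved in Section \ref{sec:A}, Theorem B in Sections \ref{sec:cohen} and \ref{sec:B}, and Theorem C and its corollary in Sections \ref{sec:ess} and \ref{sec:C}. These three parts can be read independently. We end with some questions.

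\section{Cocycles and the systems $\A_\lambda$}\label{sec:prelim}

We work with finitely supported cocycles, in place of families which cohere modulo finite sets. Fix a family $\langle U_s\mid s\in S\rangle$ of subsets of a set $X$, and an abelian group $B$. Outside Sections \ref{sec:cohen} and \ref{sec:B}, the default is $B=\Z$. For a tuple $\vec s$ from $S$, let $U_{\vec s}=\bigcap_iU_{s_i}$, with $U_\varnothing=X$, and let $\vec s^{\,i}$ be $\vec s$ with its $i$th entry deleted.

\begin{definition}
For $n\geq-1$, an \emph{$n$-cochain on $S$} is an alternating assignment $c$ of a finitely supported function $c(\vec s):U_{\vec s}\to B$ to each $\vec s\in S^{n+1}$. Alternation includes vanishing on tuples with a repeated entry. The coboundary of $c$ is
\[dc(\vec s)=\sum_i(-1)^ic(\vec s^{\,i})\res U_{\vec s}.\]
We call $c$ a \emph{cocycle} if $dc=0$, and \emph{trivial} if $c=db$ for some cochain $b$. The \emph{support} $\supp(c)\subseteq X$ is the union of the supports of all the $c(\vec s)$.
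\end{definition}

If $S$ is linearly ordered, a cochain may be specified on increasing tuples. A $0$-cocycle amounts to a function on $\bigcup_sU_s$ with finite support in each $U_s$, and it is trivial exactly when its whole support is finite.

When $S$ is a set of functions $\lambda\to\omega$, it is understood that $X=\lambda\times\omega$ and $U_f=I(f)$. The sets $\{\xi\}\times\omega$ are called \emph{columns}. The following is standard; see \cite[\S2]{BLH21} or \cite[\S3]{Ban23}.

\begin{fact}
For $n>0$, $\dlim{n}\A_\lambda[B]$ is the group of $n$-cocycles on ${}^\lambda\omega$ modulo the trivial ones.
\end{fact}

We use four operations on cochains.
\begin{itemize}
\item $c\res S'$ is the restriction of $c$ to tuples from $S'\subseteq S$.
\item $\tilde c$ is the extension of $c$ by zero to a larger index set, given by the context.
\item $1_Yc$ is the product of $c$ with the indicator function of $Y\subseteq X$.
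\item For $t\in S$, $(\iota_tc)(\vec s)$ is $c(t,\vec s)$, extended by zero to $U_{\vec s}$.
\end{itemize}
The first and third commute with $d$. In particular, a trivial cocycle supported in $Y$ has a trivialization supported in $Y$. For $c$ of degree at least $0$ we have
\begin{equation}\label{eq:cone}
\iota_tdc+d\iota_tc=1_{U_t}c.
\end{equation}

\begin{lemma}\label{lem:twist}
Let $z$ be a cocycle of degree at least $0$ on $S'$, supported in $U_t$ for some $t\notin S'$. If $d\tilde z=db$ on $S'\cup\{t\}$ and $b\res S'=0$, then $z=-d\iota_tb$ on $S'$.
\end{lemma}

\begin{proof}
As $\iota_t\tilde z=0$, equation \eqref{eq:cone} gives $z=\iota_td\tilde z=\iota_tdb=-d\iota_tb$ on $S'$.
\end{proof}

Next is the form of Goblot's theorem \cite{Gob70} that we need.

\begin{lemma}\label{lem:goblot}
If $n\geq1$ and $|S|<\aleph_n$, then every $n$-cocycle $c$ on $S$ is trivial.
\end{lemma}

\begin{proof}
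If $n=1$, assume $S\subseteq\omega$, let $s(x)$ be the least $s$ with $x\in U_s$, and put $b(s)(x)=c(s(x),s)(x)$. Since $s(x)\leq s$ on $U_s$, this is finitely supported, and $db=c$.

If $n>1$, well-order $S$ in type $|S|$ and build $b$ by recursion. Suppose $db=c$ on the set $S'$ of predecessors of $t$. By \eqref{eq:cone}, $1_{U_t}b-\iota_tc$ is an $(n-1)$-cocycle on $S'$. As $|S'|<\aleph_{n-1}$, by induction it equals $dv$ for some $v$ supported in $U_t$. Put $b(t,\vec s)=v(\vec s)$.
\end{proof}

Suppose that $Y\subseteq X$ and that $\pi:S\to S$ satisfies $U_s\cap Y\subseteq U_{\pi(s)}$ for all $s$. For $c$ supported in $Y$, let $\pi^*c(\vec s)$ be $c(\pi\vec s)$ on $U_{\vec s}\cap Y$ and zero elsewhere. Then $\pi^*$ commutes with $d$, and $\pi^*c$ depends only on $c\res\mathrm{ran}(\pi)$.

\begin{lemma}\label{lem:prism}
There is an additive operator $\sigma$ of degree $-1$ on the cochains supported in $Y$ such that $c-\pi^*c=d\sigma c+\sigma dc$. Moreover $\supp(\sigma c)\subseteq\supp(c)$, and $\sigma c$ vanishes on tuples of fixed points of $\pi$.
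\end{lemma}

\begin{proof}
Order $S$ linearly and take the usual prism operator, given at points of $Y$ by
\[\sigma c(s_0,\dots,s_{n-1})=\sum_{i<n}(-1)^ic(\pi s_0,\dots,\pi s_i,s_i,\dots,s_{n-1})\]
for $s_0<\dots<s_{n-1}$.
\end{proof}

\section{Theorem A}\label{sec:A}

The case $n=0$ is the theorem of \cite{MP88}, so fix $n\geq1$. We will find one set $G$ of $\aleph_n$ functions with the following property: every set of $\aleph_n$ functions containing $G$ carries an $n$-cocycle which is supported in a single $I(t)$ and is nontrivial already on $G$. This is a higher-dimensional relative of \cite[Lemma 3.3]{BC25}. Because $G$ is fixed, the trivializations to be defeated can simply be listed, and need not be guessed.

Choose a $\subseteq$-cofinal set $\Lambda\subseteq[\omega_n]^{\aleph_0}$ of size $\aleph_n$; one exists in $\mathsf{ZFC}$, by induction on $n$. We index the columns by $\Lambda$. Call $Z\subseteq\Lambda$ \emph{large} if it is cofinal. The sets which are not large form a $\sigma$-ideal containing all sets of size less than $\aleph_n$.

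For $a\in\Lambda$ fix an injection $e_a:a\to\omega$. For $\beta<\omega_n$ define $g_\beta:\Lambda\to\omega$ by $g_\beta(a)=e_a(\beta)$ if $\beta\in a$, and $g_\beta(a)=0$ otherwise. These functions are distinct. Let $G=\{g_\beta\mid\beta<\omega_n\}$.

\begin{lemma}\label{lem:large}
If $Z$ is large and $f:\Lambda\to\omega$, then $\{a\in Z\mid g(a)>f(a)\}$ is large for all but finitely many $g\in G$.
\end{lemma}

\begin{proof}
Suppose this fails for $g_\beta$ whenever $\beta$ lies in the countably infinite set $b$. The set $\{a\in Z\mid b\subseteq a\}$ is large, so it has an element $a$ with $g_\beta(a)\leq f(a)$ for all $\beta\in b$. Then $e_a$ injects $b$ into a finite set.
\end{proof}

For $f:\Lambda\to\omega$ and finite $u\subseteq G$, let
\[Z(f,u)=\{a\in\Lambda\mid g(a)>f(a)\text{ for all }g\in u\}.\]

\begin{definition}
A finite $v\subseteq G$ is \emph{free over} $F\subseteq{}^\Lambda\omega$ if $Z(f,u\cup v)$ is large whenever $f\in F$, $u\subseteq F\cap G$ is finite, and $Z(f,u)$ is large. The set $F$ is \emph{closed} if it is closed under pointwise maxima $f\vee f'$, and $\{g\}$ is free over $F$ for each $g\in G\setminus F$.
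\end{definition}

By Lemma \ref{lem:large}, each infinite set of functions lies in a least closed set, which has the same cardinality. Unions of chains of closed sets are closed.

The next induction follows the pattern of the constructions with large coefficient groups in \cite{Mit72,CLH26}. Unused columns take the place of unused summands of the coefficient group.

\begin{lemma}\label{lem:key}
Let $k\leq n$, let $F$ be closed with $|F|=|F\cap G|=\aleph_k$, let $v$ be free over $F$, and let $N\subseteq\Lambda$ have size less than $\aleph_n$. There is a $k$-cocycle $z$ on $F$ such that
\begin{enumerate}
\item $z\res(F\cap G)$ is nontrivial, and
\item $\supp(z)$ is the graph of a partial function on $\Lambda\setminus N$, and is contained in $I(g)$ for each $g\in v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $k=0$, and let $f_0\leq f_1\leq\cdots$ be cofinal in $F$. By Lemma \ref{lem:large}, choose $g^i\in F\cap G$ with $Z(f_i,\{g^i\})$ large. Then $Z(f_i,\{g^i\}\cup v)$ is large, so we may choose distinct points $a_i\in Z(f_i,\{g^i\}\cup v)\setminus N$. Put $x_i=(a_i,f_i(a_i)+1)$. Each $I(f)$ with $f\in F$ contains only finitely many $x_i$, so the indicator of $\{x_i\mid i<\omega\}$ is a $0$-cocycle on $F$. It satisfies (2), and it satisfies (1) because $x_i\in I(g^i)$.

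Now assume the lemma for some $k<n$, and let $|F|=|F\cap G|=\aleph_{k+1}$. Write $F$ as a continuous increasing union of closed sets $F_\xi$, $\xi<\omega_{k+1}$, such that $|F_\xi|=|F_\xi\cap G|=\aleph_k$ and there is some $g^\xi\in G\cap F_{\xi+1}\setminus F_\xi$. Since $F_\xi$ is closed and $v$ is free over $F$, the set $v\cup\{g^\xi\}$ is free over $F_\xi$.

By recursion on $\xi$, apply the induction hypothesis to $F_\xi$ and $v\cup\{g^\xi\}$ to obtain a $k$-cocycle $z_\xi$ whose support $Y_\xi$ avoids the columns indexed by $N$ and the columns met by earlier $Y_\eta$. This is possible since $|\bigcup_{\eta<\xi}Y_\eta|\leq\aleph_k<\aleph_n$.

Next define an increasing sequence of $(k+1)$-cocycles $c_\xi$ on $F_\xi$, with $c_\xi$ supported in $\bigcup_{\eta<\xi}Y_\eta$. Start with $0$ and take unions at limits. Given $c_\xi$, Lemma \ref{lem:goblot} provides $b_\xi$, supported in the same union, with $db_\xi=c_\xi$. Let $c_{\xi+1}=d(\tilde b_\xi+\tilde z_\xi)$. The union $z$ of the $c_\xi$ satisfies (2), and
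\[1_{Y_\xi}z\res F_{\xi+1}=d\tilde z_\xi\quad\text{for every }\xi.\]

Suppose $z=db$ on $F\cap G$. The support of each $b\res(F_\eta\cap G)$ has size at most $\aleph_k$, so it meets $Y_\xi$ for only boundedly many $\xi$. Closing off, we find a limit $\xi$ such that $1_{Y_\xi}b$ vanishes on $F_\xi\cap G$. By Lemma \ref{lem:twist} with $t=g^\xi$, the cocycle $z_\xi\res(F_\xi\cap G)$ is trivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Since $2^{\aleph_n}=\aleph_{n+1}$, we may list ${}^\Lambda\omega$ as $\langle f_\alpha\mid\alpha<\omega_{n+1}\rangle$ and the $n$-cochains on $G$ as $\langle b_\alpha\mid\alpha<\omega_{n+1}\rangle$. We build continuous increasing sequences of closed sets $F_\alpha\supseteq G$ of size $\aleph_n$ and of $(n+1)$-cocycles $c_\alpha$ on $F_\alpha$, starting with $c_0=0$.

At stage $\alpha$, take $z$ from Lemma \ref{lem:key} with $k=n$, $F=F_\alpha$ and $v=N=\varnothing$. There are $2^{\aleph_n}$ functions $t$ with $\supp(z)\subseteq I(t)$; choose one outside $F_\alpha$. Let $F_{\alpha+1}$ be the closure of $F_\alpha\cup\{t,f_\alpha\}$. By Lemma \ref{lem:goblot}, write $c_\alpha=du$.

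The cocycles $d\tilde u$ and $d(\tilde u+\tilde z)$ on $F_{\alpha+1}$ both extend $c_\alpha$. If both had trivializations extending $b_\alpha$, the difference would be a trivialization of $d\tilde z$ vanishing on $G$. Then $z\res G$ would be trivial by Lemma \ref{lem:twist}. So one of them has no trivialization extending $b_\alpha$; let it be $c_{\alpha+1}$.

The union of the $c_\alpha$ is a cocycle on ${}^\Lambda\omega$. It is nontrivial, since a trivialization would extend some $b_\alpha$. Thus $\dlim{n+1}\A_{\aleph_n}\neq0$, and the same follows for larger widths. Finally, under $\mathsf{GCH}$, if $\lambda<\aleph_n$ then $|{}^\lambda\omega|\leq\aleph_n$, so $\dlim{n+1}\A_\lambda=0$ by Lemma \ref{lem:goblot}.
\end{proof}

\section{Cohen forcing and trivializations}\label{sec:cohen}

The outline of the proof of Theorem B is familiar from the Cohen-real proof of the consistency of the normal Moore space conjecture \cite{DTW90}. An elementary embedding yields the desired object in a further Cohen extension, and a preservation lemma brings it back. This section supplies the forcing lemmas for both steps. It uses no large cardinals.

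Let $\C(J)$ be the poset of finite partial functions from $J$ to $\omega$. We identify a generic filter with its union $h:J\to\omega$. Fix in the ground model an abelian group $B$ and a set $P\subseteq{}^\lambda\omega$ containing the constant functions. \emph{Neither $P$ nor $B$ is reinterpreted in extensions.} Thus an extension may contain new cochains on $P$, but each of their values lies in the ground model.

\begin{lemma}\label{lem:generic}
Let $n\geq1$, let $c$ be an $n$-cocycle on $P$, and let $i:\lambda\to J$ be injective. If $\C(J)$ forces that $1_{I(\dot h\circ i)}c$ is trivial, then it forces that $c$ is trivial.
\end{lemma}

\begin{proof}
Fix a name $\dot u$ for a cochain such that the empty condition forces $d\dot u=1_{I(\dot h\circ i)}c$. Let $h$ be generic. For $x=(\xi,m)$, let $h^x$ be $h$ with its value at $i(\xi)$ changed to $m$. Then $h^x$ is also generic, it gives the same extension, and $x\in I(h^x\circ i)$. In that extension define
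\[b(\vec f)(x)=\dot u^{h^x}(\vec f)(x)\qquad(\vec f\in P^n,\ x\in U_{\vec f}).\]
Coboundaries are computed separately at each $x$, so $b$ is alternating and $db=c$.

It remains to see that each $b(\vec f)$ is finitely supported. Some finite $q\subseteq h$ decides $\dot u(\vec f)$, say as $w$. If $x=(\xi,m)$ and $i(\xi)\notin\mathrm{dom}(q)$, then $q\subseteq h^x$, so $b(\vec f)(x)=w(x)$. The finitely many remaining columns contain only finitely many points of $I(f_0)$.
\end{proof}

In any model, write $L$ for the group of functions $\lambda\times\omega\to B$ which are supported on finitely many columns. We regard $L$ as a subgroup of the $0$-cocycles on $P$.

\begin{lemma}\label{lem:zero}
If $P$ is the ground model's ${}^\lambda\omega$, then $\C(J)$ forces that every $0$-cocycle on $P$ belongs to $L$.
\end{lemma}

\begin{proof}
Suppose $q$ forces that the $\dot x_m$, $m<\omega$, lie in distinct columns and in the support of a $0$-cocycle. We may assume that $q$ and the names $\dot x_m$ involve only a countable $J_0\subseteq J$. List the extensions of $q$ in $\C(J_0)$ as $\langle q_l\mid l<\omega\rangle$, each infinitely often. Recursively choose $r_l\leq q_l$ in $\C(J_0)$, and points $y_l$ in distinct columns, such that $r_l$ forces $y_l\in\{\dot x_m\mid m<\omega\}$. Some $f\in P$ has all the $y_l$ in $I(f)$. By density, $q$ forces that infinitely many $\dot x_m$ lie in $I(f)$. This is impossible for points in the support of a $0$-cocycle.
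\end{proof}

It is known that Cohen forcing does not trivialize nontrivial $1$-coherent families; the corresponding question in degree $2$ is \cite[Question 8.3]{BanNon25}. We prove preservation in any degree, provided that the lower degrees vanish in the extension. The argument is modelled on faithfully flat descent, with products of the forcing in place of tensor powers.

\begin{lemma}\label{lem:descent}
Let $n\geq1$. Suppose that every finite power $\C(J)^p$, $p\geq1$, forces that
\begin{enumerate}
\item every $q$-cocycle on $P$ with $0<q<n$ is trivial, and
\item every $0$-cocycle on $P$ belongs to $L$.
\end{enumerate}
If $c$ is an $n$-cocycle on $P$ and $\C(J)$ forces that $c$ is trivial, then $c$ is trivial.
\end{lemma}

\begin{proof}
For a ground model abelian group $E$, let $E^{(p)}$ be the group of $\C(J)^p$-names for elements of $E$, modulo forced equality. Thus $E^{(0)}=E$. Likewise let $L^{(p)}$ be the group of $\C(J)^p$-names for elements of the extension's $L$. For a $\C(J)^p$-name $\dot a$ of either kind, let $\delta\dot a$ be the $\C(J)^{p+1}$-name whose value at $(h_0,\dots,h_p)$ is
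\[\sum_{i\leq p}(-1)^i\,\dot a^{(h_0,\dots,h_{i-1},h_{i+1},\dots,h_p)}.\]
Then $\delta\delta=0$. We claim that
\begin{equation}\label{eq:rows}
0\to E^{(0)}\to E^{(1)}\to\cdots\qquad\text{and}\qquad0\to L^{(0)}\to L^{(1)}\to\cdots
\end{equation}
are exact. Injectivity at $p=0$ is clear, so let $p\geq1$ and $\delta\dot a=0$.

By the countable chain condition, $\dot a$ is given by a Borel function $a:\Omega^p\to E_0$, where $\Omega={}^{J_0}\omega$ for a countable $J_0\subseteq J$. In the first case $E_0$ is a countable subgroup of $E$. In the second there are a countable $D\subseteq\lambda$ and a countable subgroup $B_0\leq B$ such that $E_0$ may be taken to be the Borel subgroup of $B_0^{D\times\omega}$ consisting of the functions supported on finitely many columns. Two such Borel functions name the same element exactly when they agree on a comeager set.

So $\delta a=0$ on a comeager subset of $\Omega^{p+1}$. By the Kuratowski--Ulam theorem there is $y\in\Omega$ such that $\delta a(y,\cdot)=0$ on a comeager subset of $\Omega^p$. This says that $a=\delta a'$ on a comeager set, where $a'=a(y,\cdot):\Omega^{p-1}\to E_0$. The claim follows.

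Now let $K^{p,q}$ be the group of $\C(J)^p$-names for $q$-cochains on $P$. After linearly ordering $P$, it is the product of the groups $(\bigoplus_{U_{\vec f}}B)^{(p)}$ over increasing $(q+1)$-tuples $\vec f$. Hence $0\to K^{0,q}\to K^{1,q}\to\cdots$ is exact. The operators $d$ and $\delta$ commute.

We have $c\in K^{0,n}$, and by assumption $\delta c=db_1$ for some $b_1\in K^{1,n-1}$. Recursively choose $b_p\in K^{p,n-p}$ for $p\leq n$ with $db_{p+1}=\delta b_p$. This is possible by (1) and the maximal principle, since $d\delta b_p=\delta db_p=0$ at each stage. At the end, $\delta b_n$ names a $0$-cocycle, so it lies in $L^{(n+1)}$ by (2). By \eqref{eq:rows} it equals $\delta l$ for some $l\in L^{(n)}$. Replacing $b_n$ by $b_n-l$ leaves $db_n$ unchanged and makes $\delta b_n=0$.

We now work back down. If $p>1$ and $\delta b_p=0$, write $b_p=\delta a$ and replace $b_{p-1}$ by $b_{p-1}-da$. This leaves $db_{p-1}$ unchanged and makes $\delta b_{p-1}=0$. Eventually $\delta b_1=0$, so $b_1=\delta a$ with $a\in K^{0,n-1}$. Then $\delta(c-da)=0$, and so $c=da$ in the ground model.
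\end{proof}

\section{Theorem B}\label{sec:B}

Let $\kappa$ be strongly compact in $V$, let $\chi\geq\kappa$, and let $\bar V$ be an extension of $V$ by $\C(\chi)$. Fix cardinals $\lambda$ and $\theta$, and put
\[P=({}^\lambda\omega)^{\bar V},\qquad B=\bigoplus_\theta\Z.\]
The hypotheses of Lemma \ref{lem:descent} concern further extensions. We therefore prove vanishing for this fixed $P$ in all \emph{Cohen extensions} of $\bar V$, that is, extensions by some $\C(J)$. These include $\bar V$ itself.

\begin{lemma}\label{lem:embed}
Let $W$ be a Cohen extension of $\bar V$, let $n\geq1$, and let $c\in W$ be an $n$-cocycle on $P$. For some $J$, the poset $\C(J)$ forces over $W$ that $c$ is trivial.
\end{lemma}

\begin{proof}
Write $W=V[h_0]$, where $h_0:\rho\to\omega$ is generic for some ordinal $\rho\geq\chi$, and $\bar V=V[h_0\res\chi]$. By strong compactness \cite[Theorem 22.17]{Kan}, there are in $V$ an elementary embedding $j:V\to M$ with critical point $\kappa$ and a set $D\in M$ with
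\[j[\lambda]\subseteq D\subseteq j(\lambda),\qquad|D|^M<j(\kappa).\]
Choose in $M$ an injection $e:D\to[\kappa,j(\kappa))$. The interval $[\kappa,j(\kappa))$ is contained in $j(\chi)$ and disjoint from the range of $j$. Put $J=j(\rho)\setminus j[\rho]$ and $i=e\circ(j\res\lambda)$. Then $i:\lambda\to J$ is an injection in $V$.

Let $h$ be any $\C(J)$-generic over $W$. Define $h^*:j(\rho)\to\omega$ by $h^*\res J=h$ and $h^*(j(\alpha))=h_0(\alpha)$. This function is $\C(j(\rho))$-generic over $V$, hence over $M$, and $j(q)\subseteq h^*$ for every finite $q\subseteq h_0$. So in $W[h]$ the embedding lifts to $j:W\to M[h^*]$, and $j(P)$ is the set of all functions $j(\lambda)\to\omega$ in $M[h^*\res j(\chi)]$.

Let $g^*:j(\lambda)\to\omega$ be $h^*\circ e$ on $D$ and zero elsewhere. Then $g^*\in j(P)$, and $x\in I(h\circ i)$ if and only if $j(x)\in I(g^*)$. The homomorphism $r:j(B)\to B$ given by $r(w)=w\circ(j\res\theta)$ satisfies $r(j(w))=w$. For $\vec f\in P^n$ and $x\in U_{\vec f}\cap I(h\circ i)$, put
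\[u(\vec f)(x)=r\bigl(j(c)(g^*,j(f_0),\dots,j(f_{n-1}))(j(x))\bigr),\]
and let $u(\vec f)$ vanish at all other points. The values of $j(c)$ are finitely supported, so $u$ is a cochain on $P$ in $W[h]$.

Evaluate the cocycle identity for $j(c)$ at the tuple $(g^*,j(f_0),\dots,j(f_n))$ and the point $j(x)$, and apply $r$. The result is $du=1_{I(h\circ i)}c$. Since $h$ was arbitrary, Lemma \ref{lem:generic} applies in $W$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We show by induction on $n\geq1$ that every $\C(J)$ forces over $\bar V$ that all $n$-cocycles on $P$ are trivial. Let $c$ be such a cocycle in a Cohen extension $W$, and take $J$ from Lemma \ref{lem:embed}. Extensions of $W$ by finite powers of $\C(J)$ are Cohen extensions of $\bar V$. So over $W$, hypothesis (1) of Lemma \ref{lem:descent} holds by induction, and hypothesis (2) holds by Lemma \ref{lem:zero} applied over $\bar V$. Therefore $c$ is trivial in $W$.

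From now on work in $\bar V$. We have shown that $\dlim{n}\A_\lambda[B]=0$ for all $n>0$, all $\lambda$ and all free $B$. An arbitrary $B$ has a free resolution $0\to B_1\to B_0\to B\to0$, and the exact sequence
\[\dlim{n}\A_\lambda[B_0]\to\dlim{n}\A_\lambda[B]\to\dlim{n+1}\A_\lambda[B_1]\]
gives the first assertion.

For the second, call a tower \emph{split} if it has the form $(\bigoplus_{l\leq m}B_l)_{m<\omega}$, with projections as bonding maps. A sum of $\lambda$ split towers, with groups $B^\xi_l$, is a direct summand of $\A_\lambda[\bigoplus_{\xi,l}B^\xi_l]$, so its higher limits vanish. Its limit is $\bigoplus_\xi\prod_lB^\xi_l$. Thus the assertion holds for split towers. Any tower $(T_m)_{m<\omega}$, with bonding maps $p$, fits into an exact sequence of towers
\[0\to T_m\to\bigoplus_{l\leq m}T_l\to\bigoplus_{l<m}T_l\to0,\]
where the surjection is $(t_l)_{l\leq m}\mapsto(t_l-p(t_{l+1}))_{l<m}$. The last two towers are split. Sum these sequences over $\xi<\lambda$, compare the long exact sequences of derived limits, and apply the five lemma.
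\end{proof}

\section{Essential cocycles on ordinals}\label{sec:ess}

For Theorem C we will transfer cocycles from the ordinal $\lambda^+$ to ${}^\lambda\omega$. Trivializations transfer back only in a weak sense, so we need cocycles which are nontrivial in a correspondingly strong sense.

Call a set \emph{small} if it has size at most $\cont=2^{\aleph_0}$. For a regular cardinal $\theta$, a cochain \emph{on $\theta$} is one for the family $U_\alpha=(\alpha+1)\times\theta$, $\alpha<\theta$, of subsets of $\theta\times\theta$.

\begin{definition}
A \emph{weak cochain} is defined like a cochain, except that its values are $\Q$-valued functions with small support. A cocycle is \emph{essential} if it is not the coboundary of a weak cochain.
\end{definition}

Lemma \ref{lem:twist} remains true for weak $b$, with the same proof. The use of square sequences to pass limit stages in the next construction follows \cite{BLH19,CLH26}.

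\begin{lemma}\label{lem:ess}
Let $k\geq1$, let $\cont<\mu_1<\dots<\mu_k$ be cardinals with $\square_{\mu_i}$ for each $i$, and let $\theta=\mu_k^+$. There are $2^\theta$ many $k$-cocycles on $\theta$ whose pairwise differences are essential.
\end{lemma}

\begin{proof}
We use induction on $k$. Let $\nu=\omega$ if $k=1$, and $\nu=\mu_{k-1}^+$ otherwise. There are a stationary set $S\subseteq\theta$ of ordinals of cofinality $\nu$, and sets $C_\beta\subseteq\beta\setminus S$ for $\beta<\theta$, such that
\begin{itemize}
\item $C_\beta$ is closed in $\beta$, and is unbounded if $\mathrm{cf}(\beta)>\omega$;
\item $C_\gamma=C_\beta\cap\gamma$ for all $\gamma\in C_\beta$.
\end{itemize}
Indeed, take a $\square_{\mu_k}$-sequence, and choose $S$ on which its order types have a constant value $\tau$. Delete the first $\tau+1$ points from each club of larger order type, and pass to accumulation points. For non-limit $\beta$ let $C_\beta=\varnothing$.

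Fix disjoint sets $T_\delta\subseteq\theta$ of size $\nu$ for $\delta\in S$, and cofinal sets $K_\delta\subseteq\delta$ of order type $\nu$. We define a $(k-1)$-cocycle $z_\delta$ on the index set $\delta$, supported in $K_\delta\times T_\delta$. If $k=1$, take the indicator of $K_\delta\times\{t\}$ for some $t\in T_\delta$; its support is infinite. If $k>1$, the traces on $K_\delta\times T_\delta$ of the sets $U_\alpha$, $\alpha\in K_\delta$, form a copy of the family defining cochains on $\nu$. Copy an essential $(k-1)$-cocycle on $\nu$ to it, and extend to $\delta$ by $\pi^*$, where $\pi(\alpha)=\min(K_\delta\setminus\alpha)$. The result is essential, since it restricts to the copy. For $\beta\notin S$ let $z_\beta=0$.

We now build a continuous increasing sequence of $k$-cocycles $e_\beta$ on the index sets $\beta\leq\theta$. We require that $e_\beta$ be supported in $\theta\times\bigcup_{\delta\in S\cap\beta}T_\delta$, and that it vanish on $C_\gamma\cup\{\gamma\}$ for every $\gamma\in\beta\setminus S$.

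Given $e_\beta$ with $\beta<\theta$, the second requirement implies $e_\beta\res C_\beta=0$. We claim that $e_\beta=du$ for some $u$ with $u\res C_\beta=0$. If $C_\beta$ is cofinal in $\beta$, take $u=\sigma e_\beta$ from Lemma \ref{lem:prism}, with $\pi(\alpha)=\min(C_\beta\setminus\alpha)$. Otherwise $\beta$ has a countable cofinal subset, so $e_\beta=du'$ for some $u'$ by Lemmas \ref{lem:goblot} and \ref{lem:prism}. If $C_\beta$ is empty, let $u=u'$. If not, it has a maximum $\gamma$, and $u=u'-d\iota_\gamma u'$ works by \eqref{eq:cone}.

We may take $u$ to be supported in $\theta\times\bigcup_{\delta\in S\cap\beta}T_\delta$. Then $e_{\beta+1}=d(\tilde u+\tilde z_\beta)$ meets the requirements.

For $R\subseteq S$, let $e^R$ be the product of $e_\theta$ with the indicator of $\theta\times\bigcup_{\delta\in R}T_\delta$. Since $S$ splits into $\theta$ stationary sets, it suffices to show that $e^R-e^{R'}$ is essential whenever $R\setminus R'$ is stationary. Suppose instead that it equals $dr$ for a weak cochain $r$.

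If $k=1$, we first arrange that the values of $r$ are finitely supported. Any two of the functions $r(\alpha)$ agree modulo a finite set on their common domain. There is a $\gamma$ such that each $r(\alpha)$ has finite support outside $U_\gamma$. For otherwise we could choose an increasing sequence $\langle\gamma_i\mid i<\cont^+\rangle$ such that $r(\gamma_{i+1})$ has infinite support outside $U_{\gamma_i}$. Its supremum $\beta$ would be below $\theta$, and the support of $r(\beta)$ would not be small. Now extend $r(\gamma)$ by zero and subtract it from every $r(\alpha)$. This preserves $dr$ and leaves finite supports.

For any $k$, each $r\res\beta$ with $\beta<\theta$ has support of size less than $\theta$. Closing off, we find $\delta\in R\setminus R'$ such that $r'=1_{\theta\times T_\delta}r$ vanishes on the index set $\delta$. On $\delta+1$ we have $dr'=d\tilde z_\delta$, so $z_\delta=-d\iota_\delta r'$ by Lemma \ref{lem:twist}. If $k=1$, this gives $z_\delta$ finite support. If $k>1$, it shows that $z_\delta$ is not essential. Either is a contradiction.
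\end{proof}

\section{Theorem C}\label{sec:C}

Assume the hypotheses of Theorem C, and put $\theta=\lambda^+=2^\lambda$. The ideal $\mathrm{Fin}\times\mathrm{Fin}$ on $\omega\times\omega$ carries a classical gap: no set almost contains every column while having finite intersection with the region below every function. We place a copy of this gap in $\lambda\times\omega$ for each $p\in\theta\times\theta$. Each copy gives a $1$-cocycle on part of ${}^\lambda\omega$, and we combine these with coefficients taken from a $k$-cocycle on $\theta$.

We need the following consequence of $\square_\lambda$, known as $\mathrm{ADS}_\lambda$; see \cite[\S4]{CFM01}.

\begin{fact}
If $\lambda$ is singular of countable cofinality and $\square_\lambda$ holds, there are cofinal sets $A_\eta\subseteq\lambda$ of order type $\omega$, for $\eta<\lambda^+$, with the following property. For each $\beta<\lambda^+$, the sets $A_\eta$ with $\eta\leq\beta$ can be made pairwise disjoint by deleting finitely many points from each.
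\end{fact}

Fix an increasing sequence of infinite cardinals $\lambda_i$ cofinal in $\lambda$, and put $a_\eta(i)=A_\eta\cap\lambda_i\in[\lambda_i]^{<\omega}$. For each $\beta<\theta$ there is $n_\beta:\beta+1\to\omega$ such that
\begin{equation}\label{eq:ads}
a_\eta(i)\neq a_{\eta'}(i)\quad\text{whenever }\eta<\eta'\leq\beta\text{ and }i\geq n_\beta(\eta),n_\beta(\eta').
\end{equation}
It suffices to take $n_\beta(\eta)$ so large that $\max a_\eta(n_\beta(\eta))$ exists and lies above the points deleted from $A_\eta$.

Partition $\lambda$ into \emph{blocks} $D_i$ of size $(2^{\lambda_i})^+$. Partition each $D_i$ into \emph{cells} $D_i(a,a')$ of that same size, indexed by $a,a'\in[\lambda_i]^{<\omega}$. Let $P={}^\lambda\omega$, and let $F$ be the set of functions in $P$ which are constant on $D_i$ for almost all $i$, meaning all but finitely many. As $\lambda$ is a strong limit, $|F|=\lambda$. Enumerate $P\setminus F$ without repetition as $\langle f_\alpha\mid\alpha<\theta\rangle$, and put
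\[P_\eta=F\cup\{f_\alpha\mid\alpha<\eta\}.\]
Order $P$ linearly, with $F$ first and then the $f_\alpha$ in the order of their indices.

\begin{lemma}\label{lem:Y}
There are sets $Y_{p,i}\subseteq D_i\times\omega$, for $p\in\theta\times\theta$ and $i<\omega$, each of the form $\{(\xi_m,m)\mid m<\omega\}$ with distinct $\xi_m$, and a map $\pi:\theta\to\theta$ with $\pi(\beta)\geq\beta$, such that:
\begin{enumerate}
\item if $p=(\eta,t)$ and $f\in P_\eta$, then $Y_{p,i}\cap I(f)$ is finite for almost all $i$;
\item if $p\neq p'$, then $Y_{p,i}\cap Y_{p',i}=\varnothing$ for almost all $i$;
\item if $p\in(\beta+1)\times\theta$, then $Y_{p,i}\subseteq I(f_{\pi(\beta)})$ for almost all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P_\eta$ as an increasing union of sets $P_{\eta,i}$ of size at most $\lambda_i$. Each cell $D_i(a_\eta(i),a')$ has more than $2^{\lambda_i}$ elements, so it contains an infinite set $\{\xi_m\mid m<\omega\}$ on which every member of $P_{\eta,i}$ is constant. Let $Y(\eta,i,a')=\{(\xi_m,m)\mid m<\omega\}$. For $p=(\eta,t)$, let $Y_{p,i}=Y(\eta,i,a_t(i))$. Item (1) is immediate, and (2) follows from \eqref{eq:ads}.

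Given $\beta$, the sets $Y(\eta,i,a')$ with $\eta\leq\beta$ and $i\geq n_\beta(\eta)$ lie over distinct cells. Their union is therefore contained in the graph of some $f\in P$. By (1), $f\notin P_\beta$, so $f=f_{\pi(\beta)}$ for some $\pi(\beta)\geq\beta$.
\end{proof}

For $p=(\eta,t)$ and $f\in P_\eta$, let $\varphi_p(f):I(f)\to\Z$ be the indicator of the union of those sets $Y_{p,i}\cap I(f)$ which are infinite. On $I(f)\cap I(f')$ put
\[z_p(f,f')=\varphi_p(f')-\varphi_p(f).\]
This can be nonzero on $Y_{p,i}$ only if exactly one of $I(f)$ and $I(f')$ meets $Y_{p,i}$ infinitely. That happens for only finitely many $i$, and for each of them $Y_{p,i}\cap I(f)\cap I(f')$ is finite. So $z_p$ is a $1$-cocycle on $P_\eta$, supported in $\bigcup_iY_{p,i}$.

\begin{lemma}\label{lem:ell}
For each $p$ there is a homomorphism $\ell_p$ from the $1$-cochains on $F$ to $\Q$ such that:
\begin{enumerate}
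\item $\ell_p$ vanishes on coboundaries, and on cochains whose support misses almost all $Y_{p,i}$;
\item $\ell_p(z_p\res F)=1$, and $\ell_p(z_{p'}\res F)=0$ for $p'\neq p$.
\end{enumerate}
Moreover, if $u$ has small support then $\{p\mid\ell_p(u)\neq0\}$ is small.
\end{lemma}

\begin{proof}
Let $N_p$ be the group of $1$-cochains $u$ on $F$ such that $1_Tu$ is a coboundary for some tail $T=\bigcup_{i\geq l}Y_{p,i}$. We claim that it contains no nonzero multiple of $z_p\res F$.

Suppose $1_Tmz_p=dv$ on $F$, with $m\neq0$. The functions $m\varphi_p(s)-v(s)$, for $s\in F$, then agree on $T$ wherever they are defined, and so determine a function $\psi:T\to\Z$. Each $Y_{p,i}$ is contained in $I(s)$ for some $s\in F$. So for each $i\geq l$ there is $x_i\in Y_{p,i}$ with $\psi(x_i)=m$. Choose $s$ constant on every block, with all the $x_i$ in $I(s)$. Then $\varphi_p(s)=0$, so $\psi$ has finite support in $I(s)$. This contradiction proves the claim.

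As $\Q$ is divisible, there is a homomorphism $\ell_p$ which vanishes on $N_p$ and sends $z_p\res F$ to $1$. It satisfies (1), and hence (2) by Lemma \ref{lem:Y}(2).

If $\ell_p(u)\neq0$, the countable set $\supp(u)\cap\bigcup_iY_{p,i}$ meets infinitely many $Y_{p,i}$. By Lemma \ref{lem:Y}(2), distinct such $p$ give distinct sets. The last assertion follows, since $\cont^{\aleph_0}=\cont$.
\end{proof}

Given a $k$-cocycle $e$ on $\theta$, define a $(k+2)$-cochain $c^e$ on increasing tuples from $P$ as follows. It vanishes if the first three entries lie in $F$. Otherwise
\begin{equation}\label{eq:ce}
c^e(s_0,s_1,f_{\alpha_0},\dots,f_{\alpha_k})=\sum_{\substack{p=(\eta,t)\\ s_1\in P_\eta,\ \eta\leq\alpha_0}}e(\alpha_0,\dots,\alpha_k)(p)\cdot z_p(s_0,s_1),
\end{equation}
restricted to the appropriate domain. The sum is finite, and $e\mapsto c^e$ is additive.

\begin{lemma}
The cochain $c^e$ is a cocycle.
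\end{lemma}

\begin{proof}
Fix $p=(\eta,t)$. For $s_0<s_1<s_2$, the value $d\tilde z_p(s_0,s_1,s_2)$ is $z_p(s_0,s_1)$ if $s_1\in P_\eta$ and $s_2\notin P_\eta$, and is zero otherwise. Put $\varepsilon_p(f_{\alpha_0},\dots,f_{\alpha_k})=e(\vec\alpha)(p)$ on tuples from $P\setminus P_\eta$, and $\varepsilon_p=0$ on other tuples. This is an ordinary integral simplicial cochain, and its coboundary vanishes on $P\setminus P_\eta$.

The $p$th summand of $c^e$ is the cup product $d\tilde z_p\smile\varepsilon_p$. By the Leibniz rule, its coboundary at $s_0<\dots<s_{k+3}$ is
\[d\tilde z_p(s_0,s_1,s_2)\cdot d\varepsilon_p(s_2,\dots,s_{k+3}).\]
The first factor vanishes if $s_2\in P_\eta$, and the second vanishes if $s_2\notin P_\eta$.
\end{proof}

Let $K$ be the complex of cochains on $P$ which vanish on $F$. For $b\in K$ and a nonempty tuple $\vec\alpha$ from $\theta$, let $b[\vec\alpha]$ be the cochain $\vec s\mapsto b(\vec s,f_{\alpha_0},f_{\alpha_1},\dots)$ on $F$. Its values are extended by zero, so that it is supported in $I_{\vec\alpha}=\bigcap_iI(f_{\alpha_i})$. If $(db)[\vec\alpha]$ has degree $q$, then
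\begin{equation}\label{eq:double}
(db)[\vec\alpha]=d(b[\vec\alpha])+(-1)^{q+1}\sum_i(-1)^i1_{I_{\vec\alpha}}b[\vec\alpha^{\,i}],
\end{equation}
where $b[\varnothing]$ and terms of degree below $-1$ are zero. Let $K'\subseteq K$ be the subcomplex of those $b$ for which every $b[\vec\alpha]$ has small support. By \eqref{eq:ce}, each $c^e[\vec\alpha]$ has countable support, so $c^e\in K'$.

\begin{lemma}\label{lem:small}
The inclusion $K'\subseteq K$ induces an isomorphism in cohomology.
\end{lemma}

\begin{proof}
Let $Q_{\vec\alpha}$ be the complex of cochains on $F$ supported in $I_{\vec\alpha}$, modulo those with small support. By \eqref{eq:double}, $K/K'$ is the total complex of a double complex whose $l$th column is the product of the $Q_{\vec\alpha}$ over increasing $(l+1)$-tuples $\vec\alpha$. Each diagonal has finitely many terms, so it suffices to show that each $Q_{\vec\alpha}$ is acyclic.

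For $s\in F$, let $\tau(s)\in F$ agree with $s$ on the blocks where $s$ is constant, and with $f_{\alpha_0}$ on the finitely many other blocks. Then $I(s)\cap I_{\vec\alpha}\subseteq I(\tau(s))$, and the range of $\tau$ is small. Hence $\tau^*u$ has small support for every $u$ supported in $I_{\vec\alpha}$. By Lemma \ref{lem:prism}, the identity of $Q_{\vec\alpha}$ is homotopic to zero.
\end{proof}

\begin{lemma}\label{lem:back}
If $c^e=db$ and $b\res F=0$, then $e$ is not essential.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:small} we may assume $b\in K'$. For increasing $\vec\alpha\in\theta^{k+1}$, equations \eqref{eq:ce} and \eqref{eq:double} give the following identity of $1$-cochains on $F$:
\[1_{I_{\vec\alpha}}\sum_{p'}e(\vec\alpha)(p')\cdot(z_{p'}\res F)=d(b[\vec\alpha])+\sum_i(-1)^i1_{I_{\vec\alpha}}b[\vec\alpha^{\,i}].\]
Both sides are alternating in $\vec\alpha$, so it holds for all $\vec\alpha\in\theta^{k+1}$.

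Take $\vec\alpha=\pi\vec\beta$, with $\pi$ from Lemma \ref{lem:Y}, and let $p\in(\min\vec\beta+1)\times\theta$. Then $I_{\vec\alpha}$ contains almost all $Y_{p,i}$, so $\ell_p(1_{I_{\vec\alpha}}u)=\ell_p(u)$ for every $u$. Applying $\ell_p$ to the identity yields
\[e(\pi\vec\beta)(p)=\sum_i(-1)^i\ell_p\bigl(b[\pi\vec\beta^{\,i}]\bigr).\]
For $\vec\gamma\in\theta^k$ put $r(\vec\gamma)(p)=\ell_p(b[\pi\vec\gamma])$. Since $b\in K'$ and $k\geq1$, Lemma \ref{lem:ell} shows that $r$ is a weak cochain on $\theta$. We have just seen that $\pi^*e=dr$. By Lemma \ref{lem:prism}, $e=d(r+\sigma e)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose $\dlim{k+2}\A_\lambda=0$. For each of the $2^\theta$ cocycles $e$ given by Lemma \ref{lem:ess}, choose $b^e$ with $db^e=c^e$. There are only $2^\lambda=\theta$ cochains on $F$, so $b^e\res F=b^{e'}\res F$ for some $e\neq e'$. By Lemma \ref{lem:back}, $e-e'$ is not essential, a contradiction.
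\end{proof}

\begin{proof}[Proof of Corollary D]
(1) If there is no inner model with a measurable cardinal, then every singular strong limit $\mu$ satisfies $2^\mu=\mu^+$ and $\square_\mu$. This is a standard consequence of the covering theorem for the Dodd--Jensen core model \cite{DJ82} and of square in that model (see \cite{SZ01}). Apply Theorem C with $k=n-2$ and $\mu_i=\beth_{\omega\cdot i}$.

(2) Add $\beth_\omega$ Cohen reals to the constructible universe. The higher limits of $\A_{\aleph_0}$ vanish by \cite{BHLH23}, and (1) applies in the extension.

(3) Let $k=n-2$. For $i=1,\dots,k$ in turn, choose a strong limit $\mu_i$ of countable cofinality above $|V_{\nu+\omega}|$ and the earlier $\mu_j$. Force $2^{\mu_i}=\mu_i^+$ by adding a Cohen subset of $\mu_i^+$, and then add a $\square_{\mu_i}$-sequence by initial segments (see \cite{CFM01}). Neither forcing adds $\mu_i$-sequences of ordinals. So the earlier steps are preserved, as is $V_{\nu+\omega}$, which contains all cochains on ${}^\nu\omega$. In the final model the higher limits of $\A_\nu$ therefore still vanish, while $\dlim{n}\A_{\mu_k}\neq0$ by Theorem C.
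\end{proof}

\section{Conclusion}

Theorem B and Corollary D place the consistency strength of simultaneous vanishing between a measurable and a strongly compact cardinal. The same bounds therefore apply to the additivity of strong homology on locally compact metric spaces. We have not closed this gap. Removing the hypothesis $2^\lambda=\lambda^+$ from Theorem C would raise the lower bound to the strength of the failure of square at a singular strong limit.

\begin{question}
What is the exact consistency strength of the assertion that $\dlim{n}\A_\lambda=0$ for all $n>0$ and all $\lambda$?
\end{question}

In degree $1$, countable width decides all widths \cite{Be17}. In degrees $3$ and above, Corollary D shows that no such bound is provable. This leaves one degree.

\begin{question}
Is it consistent, relative to $\mathsf{ZFC}$ alone, that $\dlim{2}\A_\lambda=0$ for all $\lambda$?
\end{question}

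Finally, the models of Theorem B have a very large continuum, and we do not know whether the hypothesis of Theorem A can be exchanged for cardinal arithmetic below $\aleph_n$.

\begin{question}
Does the continuum hypothesis imply that $\dlim{2}\A_{\aleph_1}\neq0$?
\end{question}

\end{document}
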